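\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm I}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{A Determinant Proof of the Affine Mass Inequalities\\
for Tropical Two-Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an effective balanced rational two-fan \(F\) in a lattice of rank four,
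Kalinin proved that the least projection degree \(m(F)\), the affine spherical
mass \(M_*(F)\), and the stable self-intersection \(q(F)\) satisfy
\[
 \sqrt{\frac83}\,m(F)\leq M_*(F)\leq3\sqrt{2q(F)},
\]
and hence \(q(F)\geq\frac4{27}m(F)^2\).  We give a short proof that works in an
arbitrary volume-one metric \(g\).  Elementary estimates for one
\(4\times4\) determinant show that the mass \(M_g(F)\) in that metric obeys
\[
 \sqrt{\frac83}\,m(F)\leq M_g(F),\qquad
 M_*(F)^2\leq q(F)+\frac{17}{18}M_g(F)^2,
\]
and the theorem follows by taking infima.  Isotropic position, approximate
critical points, the Gaussian kinematic formula, and the Hodge splitting are
not needed.  The same estimates show that \(4/27\) is not optimal and identify
the fans of zero affine mass.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Tropical fans; stable intersection; affine spherical mass; lattice
projections; Rankin's constant.
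\medskip

\section{Introduction}

In rank two, the subject of this paper is a classical fact about polygons.  An
effective balanced one-fan in \(\Z^2\) is dual to a convex polygon.  Its stable
self-intersection is twice the area of the polygon, and the least degree of its
image in a rank-one quotient is the lattice width.  By a theorem of Fejes
T\'oth and Makai \cite{FejesTothMakai}, the first number is at least \(3/4\)
times the square of the second.

For an effective balanced rational two-fan \(F\) in a lattice \(N\) of rank
four, the corresponding numbers are
\[
 q(F)=\deg(F\cdot F),\qquad
 m(F)=\min_{A:N\twoheadrightarrow\Z^2}\deg(A_*F).
\]
Kalinin asked for a bound \(q(F)\geq c\,m(F)^2\) in
\cite[Question~12]{KalininThesis} and obtained one in \cite{Kalinin}.  He
attached a mass \(M_g(F)\) to each metric \(g\) in which \(N\) has covolume
one, and showed that its infimum \(M_*(F)\) satisfies
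\begin{equation}\label{eq:intro}
 \boxed{\sqrt{\frac83}\,m(F)\leq M_*(F)\leq3\sqrt{2q(F)}.}
\end{equation}
His proof, the only earlier one we know, derives both inequalities along a
sequence of almost isotropic metrics, in the spirit of Petty's minimal surface
area position \cite{Petty}.  The sequence comes from a first-variation formula
and a lemma on approximate critical points, applied on \(SL_4(\R)/SO(4)\).  The
upper bound then uses a Gaussian kinematic formula and the self-dual splitting
of \(\bigwedge^2\R^4\).

We prove \eqref{eq:intro} without choosing a special metric.  For any
volume-one \(g\), let \(T\) be the second-moment matrix of the unit tangents to
the spherical link of \(F\), so that \(\tr T=M_g(F)\), and put
\(D=4(\det T)^{1/4}\).  Then \(D\leq M_g(F)\), and there are three steps.
\begin{enumerate}
\item The mass of the image of \(F\) under any linear map \(L\) is at most
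\(\tr(LTL^T)\).  Taking \(L\) proportional to \(T^{-1/2}\) gives
\(M_*(F)\leq D\).
\item The triangle inequality and the expansion of a \(2\times2\) determinant
give \(D^2\leq q(F)+\frac{17}{18}M_g(F)^2\).
\item Rankin's theorem, applied to the form \(T\) rather than to the metric,
gives \(\sqrt{8/3}\,m(F)\leq D\).
\end{enumerate}
Since \(17/18<1\), the first two steps bound \(M_*(F)\) in terms of \(q(F)\).

Several ingredients come from \cite{Kalinin}: the mass and the tangent matrix,
Lemma~\ref{lem:balance}, the rank-two case of Lemma~\ref{lem:trace}, the idea
of averaging the displacement rule, and the use of Rankin's constant.
Propositions~\ref{prop:volume} and~\ref{prop:transverse} are elementary
substitutes for Theorems~4.2 and~6.1 of that paper.  What is new is the use of
the trace bound for maps of full rank, and the resulting estimates through
\(D\), which remove the variational part of the proof altogether.
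Renormalizing by an inverse second-moment matrix is a familiar device from
Tyler's iteration \cite{Tyler} and operator scaling \cite{Gurvits}.

The proof is complete at the end of Section~\ref{sec:main}.  It quotes only the
standard formulas \eqref{eq:push} and \eqref{eq:displace} for tropical degrees,
and Rankin's theorem, all three of which \cite{Kalinin} also uses.

\section{Conventions and the spherical link}

Write \(V=N\otimes\R\) and \(F=\sum_\sigma w_\sigma[\sigma]\), with positive
rational weights.  We subdivide so that every facet \(\sigma\) is pointed.  Let
\(P_\sigma\) be its linear span, let \(N_\sigma=N\cap P_\sigma\), and let
\(\xi_\sigma\) be \(w_\sigma\) times a generator of \(\bigwedge^2N_\sigma\).
For a linear map \(L\) we abbreviate \((\bigwedge^2L)\xi_\sigma\) to
\(L\xi_\sigma\).

Fix a \emph{volume-one} metric \(g\), that is, a Euclidean metric in which
\(N\) has covolume one, and identify \(V\) with \(\R^4\) by an orthonormal
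basis.  Denote the opening angle of a two-dimensional cone by \(\theta\).  The
mass and the affine spherical mass of \cite{Kalinin} are
\[
 M=M_g(F)=\sum_\sigma\mu_\sigma,\quad\text{where }
 \mu_\sigma=\frac{\norm{\xi_\sigma}\,\theta(\sigma)}{2\pi},
 \qquad\text{and}\qquad M_*(F)=\inf_gM_g(F),
\]
the infimum being over all volume-one metrics.

For a surjection \(A:N\to\Z^2\), the tropical push-forward \(A_*F\) is a
constant multiple \(d_A(F)=\deg(A_*F)\) of \([\R^2]\); see
\cite{AllermannRau}.  By the definition of its weights,
\begin{equation}\label{eq:push}
 d_A(F)=\sum_\sigma\norm{A\xi_\sigma}\,\one_{A\sigma}(\delta)
\end{equation}
for all \(\delta\in\R^2\) outside finitely many lines.  Here
\(\norm{A\xi_\sigma}\) equals \(w_\sigma[\Z^2:AN_\sigma]\) if \(A\) is
injective on \(P_\sigma\), and is zero otherwise.  Similarly, the
fan-displacement rule \cite{FultonSturmfels,JensenYu} states that
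\begin{equation}\label{eq:displace}
 q(F)=\sum_{\sigma,\tau}\norm{\xi_\sigma\wedge\xi_\tau}\,
 \one_{\sigma-\tau}(\delta)
\end{equation}
for all \(\delta\in V\) outside finitely many hyperplanes.  The sum is over
ordered pairs.  Since \(N\) has covolume one,
\(\norm{\xi_\sigma\wedge\xi_\tau}\) equals
\(w_\sigma w_\tau[N:N_\sigma+N_\tau]\) if \(P_\sigma\) and \(P_\tau\) are
transverse, and is zero otherwise.

Let \(x(s)\) run at unit speed along the arc \(I_\sigma=\sigma\cap S^3\), and
let \(t=x'\).  Define
\[
 T=\sum_\sigma\frac{\norm{\xi_\sigma}}{2\pi}\int_{I_\sigma}tt^T\,ds,
 \qquad D=4(\det T)^{1/4}.
\]
The matrix \(T\) is positive semidefinite with trace \(M\).  The
arithmetic--geometric mean inequality for its eigenvalues gives
\begin{equation}\label{eq:DM}
 D\leq M.
\end{equation}

\begin{lemma}[Balancing]\label{lem:balance}
If \(\Pi_\sigma\) is the orthogonal projection onto \(P_\sigma\), then
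\(\sum_\sigma\mu_\sigma\Pi_\sigma=2T\).
\end{lemma}

\begin{proof}
Let \(a\) be the primitive generator of a ray of \(F\).  For each facet
\(\sigma\ni a\), choose a basis \(a,u_\sigma\) of \(N_\sigma\) with
\(u_\sigma\) on the side of \(\sigma\), and let \(n_\sigma\) be the unit tangent
at \(a/\norm a\) pointing into \(I_\sigma\).  The component of
\(w_\sigma u_\sigma\) orthogonal to \(a\) is
\(\norm{\xi_\sigma}n_\sigma/\norm a\).  The balancing condition
\(\sum w_\sigma u_\sigma\in\R a\) therefore says that
\(\sum_{\sigma\ni a}\norm{\xi_\sigma}n_\sigma=0\).

On each arc \(t'=-x\), so \(tt^T-xx^T=(xt^T)'\).  The integral of this
derivative is the sum of \(-xn_\sigma^T\) over the two endpoints.  With weights
\(\norm{\xi_\sigma}\), these terms cancel at every ray.  Thus \(T\) is unchanged
if \(tt^T\) is replaced by \(xx^T\) in its definition.  Add the two expressions
and use \(xx^T+tt^T=\Pi_\sigma\).
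\end{proof}

\section{A trace bound for the affine mass}

For a linear map \(L:\R^4\to\R^k\), define the mass of the image of \(F\) by
\[
 \mathcal M(L)=\frac1{2\pi}\sum_\sigma\norm{L\xi_\sigma}\,\theta(L\sigma),
\]
omitting the facets with \(L\xi_\sigma=0\).

\begin{lemma}[Trace bound]\label{lem:trace}
For every \(L\), we have \(\mathcal M(L)\leq\tr(LTL^T)\).
\end{lemma}

\begin{proof}
Suppose \(L\xi_\sigma\neq0\).  Along \(I_\sigma\) we have
\(\norm{L\xi_\sigma}=\norm{\xi_\sigma}\norm{Lx\wedge Lt}\), and the vector
\(Lx\) turns with angular speed \(\norm{Lx\wedge Lt}/\norm{Lx}^2\).  Hence
\[
 \norm{L\xi_\sigma}\,\theta(L\sigma)
 =\norm{\xi_\sigma}\int_{I_\sigma}
 \frac{\norm{Lx\wedge Lt}^2}{\norm{Lx}^2}\,ds
 \leq\norm{\xi_\sigma}\int_{I_\sigma}\norm{Lt}^2\,ds.
\]
Summed over all facets and divided by \(2\pi\), the right side is
\(\tr(LTL^T)\).
\end{proof}

\begin{proposition}\label{prop:mass}
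\(M_*(F)\leq D\).
\end{proposition}

\begin{proof}
As \(T\) may be singular, put \(R=T+\varepsilon\Id\) with \(\varepsilon>0\).
The map \(L=(\det R)^{1/8}R^{-1/2}\) has determinant one.  So
\(g'(v,v)=\norm{Lv}^2\) is a volume-one metric, and
\[
 M_*(F)\leq M_{g'}(F)=\mathcal M(L)\leq\tr(LRL^T)=4(\det R)^{1/4}.
\]
Let \(\varepsilon\to0\).
\end{proof}

\section{A volume bound for self-intersection}

Put \(z_\sigma=\xi_\sigma/\norm{\xi_\sigma}\) and
\(B_{\sigma\tau}=\norm{z_\sigma\wedge z_\tau}\).  Thus \(B_{\sigma\tau}\) is
the absolute determinant of an orthonormal basis of \(P_\sigma\) followed by
one of \(P_\tau\).

\begin{proposition}\label{prop:volume}
\(\displaystyle 3q(F)\geq\sum_{\sigma,\tau}\mu_\sigma\mu_\tau B_{\sigma\tau}^2\).
\end{proposition}

\begin{proof}
Let \(\Omega\) be the unit ball of \(\R^4\), of volume \(\pi^2/2\).  For a
transverse pair, the isomorphism \(P_\sigma\times P_\tau\to\R^4\),
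\((v,v')\mapsto v-v'\), multiplies volume by \(B_{\sigma\tau}\).  By the
triangle inequality, it maps the set of \((v,v')\in\sigma\times\tau\) with
\(\norm v+\norm{v'}\leq1\) into \(\Omega\).  Polar coordinates in the two
planes give
\begin{equation}\label{eq:volume}
 \vol\bigl((\sigma-\tau)\cap\Omega\bigr)
 \geq B_{\sigma\tau}\,\theta(\sigma)\theta(\tau)
 \int_0^1\!\!\int_0^{1-r}r\rho\,d\rho\,dr
 =\frac{B_{\sigma\tau}\,\theta(\sigma)\theta(\tau)}{24}.
\end{equation}
Integrating \eqref{eq:displace} over \(\Omega\), we obtain
\[
 \frac{\pi^2}2q(F)\geq\frac1{24}\sum_{\sigma,\tau}
 \norm{\xi_\sigma}\norm{\xi_\tau}\,\theta(\sigma)\theta(\tau)B_{\sigma\tau}^2
 =\frac{\pi^2}6\sum_{\sigma,\tau}\mu_\sigma\mu_\tau B_{\sigma\tau}^2.
 \qedhere
\]
\end{proof}

\section{Transversality in dimension four}

\begin{proposition}\label{prop:transverse}
\(\displaystyle\sum_{\sigma,\tau}\mu_\sigma\mu_\tau B_{\sigma\tau}^2
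\geq3D^2-\frac{17}6M^2\).
\end{proposition}

\begin{proof}
Take orthonormal bases \(e_1,e_2\) of \(P_\sigma\) and \(f_1,f_2\) of
\(P_\tau\), and let \(C=(\ip{e_i}{f_j})\).  The Gram determinant of these four
vectors is
\[
 B_{\sigma\tau}^2=\det(\Id_2-C^TC)=1-\tr(C^TC)+(\det C)^2
 =1-\tr(\Pi_\sigma\Pi_\tau)+\ip{z_\sigma}{z_\tau}^2.
\]
Multiply by \(\mu_\sigma\mu_\tau\) and sum.  By Lemma~\ref{lem:balance},
\[
 \sum_{\sigma,\tau}\mu_\sigma\mu_\tau B_{\sigma\tau}^2
 =M^2-4\tr(T^2)+\tr(Z^2),\qquad
 \text{where }Z=\sum_\sigma\mu_\sigma z_\sigma z_\sigma^T.
\]
The matrix \(Z\) is symmetric of size \(6\) and has trace \(M\), so
\(\tr(Z^2)\geq M^2/6\) by Cauchy--Schwarz; this is Welch's bound \cite{Welch}.
If \(\lambda_1,\dots,\lambda_4\) are the eigenvalues of \(T\), the
arithmetic--geometric mean inequality gives
\[
 \tr(T^2)=M^2-\sum_{i\neq j}\lambda_i\lambda_j
 \leq M^2-12\sqrt{\det T}=M^2-\frac34D^2.
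\]
Substituting these two bounds proves the claim.
\end{proof}

\section{Projection degrees}

We use Rankin's theorem \(\gamma_{4,2}=3/2\) \cite{Rankin} in the following
form.  \emph{If a positive definite quadratic form on a lattice of rank four
has Gram determinant \(\Delta\), then some two independent lattice vectors have
Gram determinant at most \(\frac32\sqrt\Delta\).}

\begin{proposition}\label{prop:projection}
\(m(F)\leq\sqrt{3/8}\,D\).
\end{proposition}

\begin{proof}
Again let \(R=T+\varepsilon\Id\).  The dual lattice \(N^*\), viewed as a lattice
of row vectors, has covolume one.  The form \(u\mapsto uRu^T\) therefore has
Gram determinant \(\det R\) on \(N^*\).  Take the two vectors given by Rankin's
theorem, and replace them by a basis of the intersection of \(N^*\) with their
real span.  This does not increase their Gram determinant.  They are now the
rows of a surjection \(A:N\to\Z^2\), and \(G=ARA^T\) satisfies
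\(\det G\leq\frac32\sqrt{\det R}\).

For any \(U\in GL_2(\R)\), formula \eqref{eq:push} shows that
\(\sum_\sigma\norm{UA\xi_\sigma}\one_{UA\sigma}\) equals \(|\det U|\,d_A(F)\)
outside finitely many lines.  Averaging over the unit circle gives
\begin{equation}\label{eq:degree}
 |\det U|\,d_A(F)=\mathcal M(UA).
\end{equation}
Choose \(U=(\det G)^{1/4}G^{-1/2}\), which has determinant one.  By
Lemma~\ref{lem:trace},
\[
 m(F)\leq\mathcal M(UA)\leq\tr(UGU^T)=2\sqrt{\det G}
 \leq\sqrt6\,(\det R)^{1/4}.
\]
As \(\varepsilon\to0\), the right side tends to \(\sqrt6\,D/4=\sqrt{3/8}\,D\).
\end{proof}

\section{The mass sandwich}\label{sec:main}

\begin{theorem}[{Kalinin \cite[Theorem~8.1]{Kalinin}}]\label{thm:main}
Let \(F\) be an effective balanced rational two-fan in a lattice of rank four.
Then
\[
 \boxed{\sqrt{\frac83}\,m(F)\leq M_*(F)\leq3\sqrt{2q(F)},}
 \qquad\text{and therefore}\qquad
 \boxed{q(F)\geq\frac4{27}m(F)^2.}
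\]
\end{theorem}

\begin{proof}
Let \(g\) be any volume-one metric.  Proposition~\ref{prop:projection} and
\eqref{eq:DM} give
\[
 \sqrt{\frac83}\,m(F)\leq D\leq M_g(F).
\]
Propositions~\ref{prop:mass}, \ref{prop:volume}, and~\ref{prop:transverse} give
\begin{equation}\label{eq:descent}
 M_*(F)^2\leq D^2\leq q(F)+\frac{17}{18}M_g(F)^2.
\end{equation}
In both displays the leftmost term is independent of \(g\).  Taking the infimum
of the rightmost terms yields \(\sqrt{8/3}\,m(F)\leq M_*(F)\) and
\(M_*(F)^2\leq18q(F)\).  Together these give \(\frac83m(F)^2\leq18q(F)\), which
is the last assertion.
\end{proof}

The proof also finds a metric of small mass.  If the support of \(F\) spans
\(V\), then \(T\) is invertible by Lemma~\ref{lem:balance}, and we may take
\(\varepsilon=0\) in Proposition~\ref{prop:mass}.  The metric \(g'\) with
matrix \((\det T)^{1/4}T^{-1}\) then satisfies
\[
 M_{g'}(F)^2-18q(F)\leq\frac{17}{18}\bigl(M_g(F)^2-18q(F)\bigr),
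\]
and this step can be iterated.

\section{Nonsharpness and vanishing mass}

This section records two by-products.  The first shows that the sequences with
\(q/m^2\to4/27\) examined in \cite[Section~9]{Kalinin} do not exist.

\begin{proposition}\label{prop:better}
For \(F\) as in Theorem~\ref{thm:main},
\[
 q(F)\geq\frac8{135}M_*(F)^2\geq\frac{64}{405}m(F)^2
 =\frac{16}{15}\cdot\frac4{27}m(F)^2.
\]
\end{proposition}

\begin{proof}
Write \(B=B_{\sigma\tau}\).  Unit vectors \(e\in P_\sigma\) and \(f\in P_\tau\)
satisfy \(B\leq\norm{e\wedge f}\), so
\(|\ip ef|\leq\sqrt{1-B^2}\leq1-B^2/2\).  Hence
\(\norm{re-\rho f}^2\leq(r+\rho)^2-B^2r\rho\) for \(r,\rho\geq0\).  In
\eqref{eq:volume} we may thus integrate over the region where the last
expression is at most one.  Substituting \(r=su\), \(\rho=s(1-u)\), we find
that \(1/24\) is replaced by
\[
 \frac14\int_0^1\frac{u(1-u)\,du}{\bigl(1-B^2u(1-u)\bigr)^2}
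 \geq\frac14\int_0^1u(1-u)\bigl(1+2B^2u(1-u)\bigr)\,du
 =\frac1{24}\Bigl(1+\frac25B^2\Bigr).
\]
Now use \(B^4\geq\frac13B^2-\frac1{36}\) and
Propositions~\ref{prop:transverse} and~\ref{prop:mass}:
\[
 3q(F)\geq\sum_{\sigma,\tau}\mu_\sigma\mu_\tau
 \Bigl(\frac{17}{15}B_{\sigma\tau}^2-\frac1{90}\Bigr)
 \geq\frac{17}5M_*(F)^2-\frac{29}9M_g(F)^2.
\]
Letting \(M_g(F)\to M_*(F)\) gives \(3q(F)\geq\frac8{45}M_*(F)^2\).  The
remaining inequality follows from Theorem~\ref{thm:main}.
\end{proof}

The second answers the first of the closing questions of \cite{Kalinin}, where
the implications from (2) and from (4) to (1) are proved.

\begin{proposition}\label{prop:zero}
For \(F\) as in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item \(M_*(F)=0\).
\item \(q(F)=0\).
\item No two facet planes are transverse.
\item The facet planes share a line or lie in one hyperplane.
\end{enumerate}
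\end{proposition}

\begin{proof}
Conditions (3) and (4) are equivalent because lines in projective space meet
pairwise exactly when they are concurrent or coplanar.  Formula
\eqref{eq:displace} shows that (3) implies (2), and Theorem~\ref{thm:main} that
(2) implies (1).

It remains to deduce (3) from (1).  Fix a volume-one metric and a facet
\(\sigma\).  Let \(L=UA\), with \(A:N\to\Z^2\) surjective and
\(U\in GL_2(\R)\).  By \eqref{eq:push}, \eqref{eq:degree}, and
Lemma~\ref{lem:trace},
\[
 \norm{L\xi_\sigma}\leq|\det U|\,d_A(F)\leq\tr(LTL^T).
\]
These \(L\) are the surjections \(V\to\R^2\) with rational kernel, so they are
dense, and \(\norm{L\xi_\sigma}\leq\tr(LTL^T)\) holds for every
\(L:V\to\R^2\).  Orthogonal projection onto \(P_\sigma\) gives
\(\norm{\xi_\sigma}\leq\tr T=M_g(F)\).  If \(P_\sigma\) and \(P_\tau\) are
transverse, it follows that
\(M_g(F)^2\geq\norm{\xi_\sigma\wedge\xi_\tau}\geq w_\sigma w_\tau\) for every
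\(g\).  Hence \(M_*(F)>0\).
\end{proof}

\section{Conclusion}

Both halves of the mass sandwich follow from estimates for
\(D=4(\det T)^{1/4}\) that hold in every volume-one metric:
\[
 \max\Bigl\{\sqrt{\tfrac83}\,m(F),\,M_*(F)\Bigr\}\leq D\leq
 \min\Bigl\{M_g(F),\,\sqrt{q(F)+\tfrac{17}{18}M_g(F)^2}\Bigr\}.
\]
We have not determined the best lower bound for \(q(F)/m(F)^2\).  By
Proposition~\ref{prop:better} it is at least \(64/405\).

\begin{thebibliography}{99}

\bibitem{AllermannRau}
L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory},
Math. Z. \textbf{264} (2010), 633--670.

\bibitem{FejesTothMakai}
L.~Fejes T\'oth and E.~Makai, Jr., \emph{On the thinnest non-separable lattice
of convex plates}, Studia Sci. Math. Hungar. \textbf{9} (1974), 191--193.

\bibitem{FultonSturmfels}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties},
Topology \textbf{36} (1997), 335--353.

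\bibitem{Gurvits}
L.~Gurvits, \emph{Classical complexity and quantum entanglement},
J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem{JensenYu}
A.~Jensen and J.~Yu, \emph{Stable intersections of tropical varieties},
J. Algebraic Combin. \textbf{43} (2016), 101--128.

\bibitem{KalininThesis}
N.~Kalinin, \emph{Tropical geometry for Nagata's conjecture and Legendrian
curves}, Ph.D. thesis, Universit\'e de Gen\`eve, 2015.

\bibitem{Kalinin}
N.~Kalinin, \emph{Affine spherical mass and a Gaussian kinematic formula for
tropical two-fans}, arXiv:2609.28498 (2026).

\bibitem{Petty}
C.~M. Petty, \emph{Surface area of a convex body under affine transformations},
Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

\bibitem{Rankin}
R.~A. Rankin, \emph{On positive definite quadratic forms},
J. London Math. Soc. \textbf{28} (1953), 309--314.

\bibitem{Tyler}
D.~E. Tyler, \emph{A distribution-free \(M\)-estimator of multivariate
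scatter}, Ann. Statist. \textbf{15} (1987), 234--251.

\bibitem{Welch}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
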